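\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cut}{\textsf{cut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cen}{\textup{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[The isomorphism problem for \cut\ groups]{The isomorphism problem for integral group rings with only trivial central units}
\author{Claude}
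\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S34, 16U60, 20C05, 20C10}
\keywords{integral group rings, isomorphism problem, central units, \cut\ groups, inverse semi-rational groups}

\begin{document}

\begin{abstract}
A finite group is called \cut\ if all central units of its integral group ring are trivial. We show that the isomorphism problem for integral group rings has a negative answer for solvable \cut\ groups, even when the only central units are $\pm1$. We also determine the prime spectra for which this happens: all solvable \cut\ groups with prime spectrum $\pi$ are determined by their integral group rings precisely when $\pi$ is $\{2\}$, $\{3\}$ or $\{3,7\}$. The groups are constructed explicitly and the proofs use no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\U(\ZZ G)$ be the unit group of its integral group ring. Much of the work on $\U(\ZZ G)$ originates in the \emph{isomorphism problem} from G.~Higman's thesis: does $\ZZ G\simeq\ZZ H$ imply $G\simeq H$? If this is so for every group $H$, we say that $G$ is \emph{determined by $\ZZ G$}. This holds for metabelian groups by A.~Whitcomb \cite{Whi68}, for abelian-by-nilpotent groups by K.W.~Roggenkamp and L.L.~Scott \cite{RS87}, and for supersolvable, Frobenius and $2$-Frobenius groups by W.~Kimmerle \cite{Kim91}. It fails in general: M.~Hertweck constructed a solvable counterexample of order $2^{21}\cdot97^{28}$ \cite{Her01}. We refer to \cite[Section~3]{MdR19} for a survey.

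Hertweck's construction starts from a group whose normalizer in the unit group is larger than the product of the group and the central units. Such a group necessarily has non-trivial central units. Indeed, the normalizer of $G$ in $\U(\ZZ G)$ is $\pm G$ if and only if $\Z(\U(\ZZ G))=\pm\Z(G)$ \cite[Corollary~1.7]{JJdMR02}. Groups with the latter property are called \emph{\cut\ groups} \cite{BMP17}.

The \cut\ groups form a large class with a restricted structure. A.~B\"achle, M.~Caicedo, E.~Jespers and S.~Maheshwary \cite{BCJM21} studied their character tables and Sylow subgroups, and found that more than $86\%$ of the groups of order at most $512$ are \cut. On the other hand, only the primes $2$, $3$, $5$ and $7$ can divide the order of a solvable \cut\ group \cite{Bac18}, so Hertweck's groups are not \cut. Torsion units of their integral group rings were investigated in \cite{BKMdR23}, and \cite{CM25} gives a recent overview. It is natural to ask whether the absence of non-trivial central units forces $\ZZ G$ to determine $G$. Our main result shows that it does not. We write $\pi(G)$ for the set of prime divisors of $|G|$, the \emph{prime spectrum}, and $\QQ(G)$ for the field generated by all character values of $G$.

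\begin{maintheorem}\label{thm:main}
Let $(\pi,K)$ be one of the pairs
\[ (\{2,3\},\QQ(\sqrt{-1})),\qquad (\{2,5\},\QQ(\sqrt{-1})),\qquad (\{2,3,7\},\QQ(\sqrt{-3})). \]
Then there are solvable groups $G$ and $H$ with prime spectrum $\pi$ such that
\[ \ZZ G\simeq\ZZ H,\qquad G\not\simeq H,\qquad \QQ(G)=\QQ(H)\subseteq K. \]
In particular, $G$ and $H$ are \cut\ groups. In the third case one can moreover achieve $\Z(\U(\ZZ G))=\{\pm1\}$.
\end{maintheorem}

Together with known positive results, this settles the problem for each prime spectrum of a solvable \cut\ group.

\begin{maintheorem}\label{thm:spectra}
Let $\pi$ be the prime spectrum of a non-trivial solvable \cut\ group.
\begin{enumerate}
\item If $\pi$ is $\{2\}$, $\{3\}$ or $\{3,7\}$, then every \cut\ group $G$ with $\pi(G)=\pi$ is determined by $\ZZ G$.
\item Otherwise, for every $r\geqslant 2$ there are $r$ pairwise non-isomorphic solvable \cut\ groups with prime spectrum $\pi$ and isomorphic integral group rings.
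\end{enumerate}
\end{maintheorem}

The general strategy goes back to earlier work. Like Hertweck's, our groups have a normal Sylow subgroup. Twisting by a class-preserving automorphism of a quotient, and patching isomorphisms defined at different primes, is the approach initiated by Roggenkamp and Scott and developed in \cite{KR93,RZ95,Her01}. Multiplying a coset of a normal subgroup by a unit, as in Lemma~\ref{lem:phi}, is a device of M.~Mazur \cite{Maz95} and Hertweck.

The difficulty lies in reconciling this strategy with the \cut\ property. The patching requires elements of order $16$ or $9$ acting without fixed points, and the normal Sylow subgroup must be rigid enough to tell $G$ from $H$. In contrast, the \cut\ property demands that every element be conjugate to many of its powers. We meet these requirements with a generalized Heisenberg group built from a space of linear maps. This space is transitive, which provides the conjugations, while its annihilator encodes a permutation action, which provides the rigidity. The group $H$ arises from $G$ by altering the multiplication with a cup product. No counterexample to the normalizer problem is needed as input.

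Section~\ref{sect:prelim} contains the preliminaries and Section~\ref{sect:groups} the construction. In Section~\ref{sect:properties} we prove that $G$ is \cut\ and that $G\not\simeq H$, and in Section~\ref{sect:rings} that $\ZZ G\simeq\ZZ H$. In Section~\ref{sect:existence} we prove Theorem~\ref{thm:spectra} and count the counterexamples. We leave the problem open for rational groups.

\section{Notation and Preliminaries}\label{sect:prelim}

Apart from unit groups, all groups are finite. Groups act on the right, and $x^g=g^{-1}xg$. We write $x\sim y$ for conjugate elements, $\Cen_V(g)$ for the fixed points of $g$ on $V$, and $\ZZ_q$ for the $q$-adic integers. We use the following characterization of \cut\ groups.

\begin{proposition}[{\cite{RS90}, see also \cite[Proposition~2.1]{BCJM21}}]\label{prop:cut}
A group $G$ is \cut\ if and only if the field of values of each $\chi\in\Irr(G)$ is $\QQ$ or imaginary quadratic.
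\end{proposition}

These fields are the centers of the simple components of $\QQ G$. So both $\QQ(G)$ and the \cut\ property depend only on the ring $\QQ G$.

We also need the strong approximation theorem of Eichler and Kneser \cite[Theorem~7.12]{PR94}. It states that if $\mathcal A$ is a finite-dimensional simple $\QQ$-algebra, other than a totally definite quaternion algebra, then its group $\mathcal A^1$ of elements of reduced norm one is dense in the restricted product of the groups $(\QQ_q\otimes\mathcal A)^1$ over all primes $q$. It has the following standard consequence.

\begin{lemma}\label{lem:patch}
Let $\ell$ be a prime, $\Gamma$ a $\ZZ$-order in $\QQ G$ and $\xi\in\U(\QQ G)$. Assume that
\begin{enumerate}
\item $\ZZ_q\Gamma=\ZZ_qG$ for all primes $q\neq\ell$, and $\xi^{-1}(\ZZ_\ell\Gamma)\xi=\ZZ_\ell G$;
\item $\xi$ has reduced norm one in every simple component of $\QQ G$, and equals $1$ in every component that is a totally definite quaternion algebra.
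\end{enumerate}
Then $\Gamma\simeq\ZZ G$.
\end{lemma}

\begin{proof}
Let $\mathcal S\leqslant\U(\QQ G)$ be the product of the groups $\mathcal A^1$, where $\mathcal A$ runs through the simple components that are not totally definite quaternion algebras. Then $\xi\in\mathcal S$. In the corresponding restricted product, the conditions $\nu_\ell\in\xi\,\U(\ZZ_\ell G)$ and $\nu_q\in\U(\ZZ_qG)$ for $q\ne\ell$ define a non-empty open set. By strong approximation it contains some $\nu\in\mathcal S$. The orders $\nu^{-1}\Gamma\nu$ and $\ZZ G$ have the same completion at every prime, so they are equal.
\end{proof}

\section{Construction of the groups}\label{sect:groups}

Until the end of Section~\ref{sect:rings} we fix
\[ (\ell,p,n)\in\{(2,3,4),\ (2,5,4),\ (3,7,6)\}. \]
These triples correspond to the three cases of Theorem~\ref{thm:main}, with $K$ the $n$th cyclotomic field. Note that $p-1$ divides $n$. We define two auxiliary groups $X$ and $Y$, a fiber product $P$ of them, and a $p$-group $V$ on which $P$ acts.

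\subsection*{The group $X$}
Let $N$ be the $\FF_\ell$-vector space with basis $m,a,z,z',t,t',w,w'$. Define endomorphisms of $N$ as follows, sending all unlisted basis vectors to zero:
\begin{align*}
D_1&\colon\quad m\mapsto z,\quad z'\mapsto w,\\
D_2&\colon\quad m\mapsto z',\quad a\mapsto z,\quad z\mapsto w,\quad t\mapsto w,\\
D_3&\colon\quad t\mapsto w',\quad t'\mapsto w.
\end{align*}
The only non-zero products of two of them are $D_1D_2=D_2D_1\colon m\mapsto w$ and $D_2^2\colon a\mapsto w$. So they generate a commutative algebra $J$ with $J^3=0$. Put $e_i=1+D_i$ for $i=1,2,3$. Let $e_0$ be the linear map fixing $m,z,t,t'$ and negating $a,z',w,w'$; thus $e_0=1$ if $\ell=2$. It commutes with $D_1$ and anticommutes with $D_2$ and $D_3$.

From now on we write $N$ multiplicatively. Set
\[ E=\langle e_0,e_1,e_2,e_3\rangle\leqslant\Aut(N),\qquad X=N\rtimes E,\qquad U=\langle t,t',w,w'\rangle. \]
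The subgroups $U$, $\langle w\rangle$, $\langle z,w\rangle$ and $\langle z',w\rangle$ are normal in $X$. The elements $e_1,e_2,e_3$ commute with each other, and
\begin{equation}\label{eq:cent}
e_1\in\Z(UE),\qquad \Cen_U(e_3)=\langle w,w'\rangle\leqslant\Cen_U(e_2).
\end{equation}
The action on $\langle z',w\rangle$, taken modulo scalars, gives a homomorphism $s\colon X\to\FF_\ell$ with $s(e_1)=1$ that vanishes on $N$, $e_0$, $e_2$ and $e_3$. We also put
\[ \delta(x)=z^{-1}z^x\in\langle w\rangle\qquad(x\in X). \]
Then $\delta(xx')=\delta(x)^{x'}\delta(x')$. Moreover $\delta(e_2)=w$, and $\delta$ is trivial on $N$, $e_0$, $e_1$ and $e_3$.

\begin{lemma}\label{lem:X}
Let $x\in X$. Then $x^n\in\langle w\rangle$, and for every $j\equiv1\pmod n$ there is $u\in U$ with $x^u=x^j$.
\end{lemma}

\begin{proof}
Let $X_0$ be the normal $\ell$-subgroup of all $x=eb$ with $e\in E\cap(1+J)$ and $b\in N$, so that $X=X_0\langle e_0\rangle$. For such an element, $x^r=e^r\,b^{1+e+\dots+e^{r-1}}$. If $\ell=2$, then $X=X_0$, $e^4=1$ and $1+e+e^2+e^3=(e-1)^3=0$. Hence $x^4=1$ and we are done.

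Let $\ell=3$ and $x=eb\in X_0$. Then $e^3=1$ and $x^3=b^{(e-1)^2}\in\langle w\rangle$. Write
\[ e\equiv1+k_1D_1+k_2D_2+k_3D_3\pmod{J^2}. \]
If $k_2=0$, then $(e-1)^2=0$ and $x^3=1$. If $k_2\neq0$, then $\langle w\rangle$ is generated by $[t',x]$ when $k_3\ne0$ and by $[t,x]$ when $k_3=0$. So $x$ is conjugate under $U$ to every element of $x\langle w\rangle$, in particular to $x^j$.

Finally let $x\notin X_0$. Its $2$-part is an involution that inverts $w$ and centralizes $x^6=(x^2)^3\in\langle w\rangle$. Hence $x^6=1$.
\end{proof}

\subsection*{The group $Y$}

\begin{lemma}\label{lem:Y}
There are non-zero finite-dimensional $\FF_p$-vector spaces $R$ and $R'$ with $\dim R\leqslant\dim R'$, a nilpotent group $Y\leqslant\GL(R)\times\GL(R')$ whose order involves only primes dividing $n$, and an epimorphism $s\colon Y\to\FF_\ell$ with the following properties.
\begin{enumerate}
\item\label{Y:scalars} The kernel of $s$ contains all pairs $(c,c')$ of non-zero scalars.
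\item\label{Y:fpf} If $s(y)\neq0$, then $y^n$ fixes no non-zero vector of $R$, $R'$ or $\Hom(R,R')$.
\item\label{Y:kernel} If $s(y)=0$, then $y^n$ acts as $1$ on $R$ and as $\pm1$ on $R'$.
\item\label{Y:conj} For all $y\in Y$ and $j\equiv1\pmod n$ there is $y'\in\ker s$ with $y^{y'}=y^j$. If $s(y)=0$, then $y'$ can be chosen to act trivially on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\in\{8,16\}$ if $\ell=2$, and $d=9$ if $\ell=3$. Let $\Aff_d$ be the $\ell$-group of maps $y\colon i\mapsto ri+\tau$ of $\ZZ/d\ZZ$, where $r\equiv1\pmod4$ if $\ell=2$ and $r\equiv1\pmod3$ if $\ell=3$. Then $s(y)=\tau\bmod\ell$ defines an epimorphism onto $\FF_\ell$.

We have $r^n=1$ and $1+r+\dots+r^{n-1}=nr'$ for a unit $r'$ of $\ZZ/d\ZZ$. So $y^n$ is the translation by $nr'\tau$, and $y^{1+kn}$ is the map $i\mapsto ri+(1+knr')\tau$. Therefore $y$ is conjugate to $y^{1+kn}$ by an element of $\Aff_d$ fixing $0$, and such elements lie in $\ker s$. Note also that the translation by $d/\ell$ is central in $\Aff_d$.

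For $\ell=2$ put $Y_0=\{(y_1,y_2)\in\Aff_8\times\Aff_{16}:s(y_1)=s(y_2)\}$, and let $s(y_1,y_2)$ be the common value. Let $R$ and $R'$ be the $(-1)$-eigenspaces of the translation by $d/2$ on the permutation module $\FF_p[\ZZ/d\ZZ]$, for $d=8$ and $d=16$ respectively. Let $y=(y_1,y_2)\in Y_0$. If $s(y)\ne0$, then $y^4$ acts as $-1$ on $R$, and $y^8$ acts as $-1$ on $R'$ and on $\Hom(R,R')$. If $s(y)=0$, then $y_1^4=1$ and $y_2^4$ is the translation by $0$ or $8$. In this case the conjugating element can be taken in the second factor.

For $\ell=3$ put $Y_0=\Aff_9$. Let $R$ and $R'$ be the eigenspaces of the translation by $3$ on $\FF_7[\ZZ/9\ZZ]$ for the eigenvalues $2$ and $4$. If $s(y)=0$, then $y^6=1$. Otherwise $y^6$ is the translation by $\pm3$, which acts as a scalar different from $1$ on each of $R$, $R'$ and $\Hom(R,R')$.

Thus $Y_0$ satisfies \eqref{Y:fpf}--\eqref{Y:conj}. Let $Y$ be generated by the image of $Y_0$ and the pairs of non-zero scalars. These pairs have order dividing $n$. By \eqref{Y:fpf}, an element of $Y_0$ acting as a pair of scalars therefore lies in $\ker s$. So $s$ induces a homomorphism on $Y$ satisfying \eqref{Y:scalars}, and the other properties carry over.
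\end{proof}

Define the solvable $p'$-group
\[ P=\{(x,y)\in X\times Y:\ s(x)=s(y)\}. \]
It maps onto $X$, and we regard $s$ and $\delta$ as functions on $P$. We identify each $x\in X$ satisfying $s(x)=0$ with $(x,1)\in P$.

\subsection*{The group $V$}
Let $\Omega$ be the set of right cosets of $\omega_0=UE/U$ in $X/U$. Consider the $\FF_pP$-modules
\[ A^\circ=\FF_p[\Omega]\otimes R=\bigoplus_{\omega\in\Omega}A_\omega,\qquad C^\circ=\FF_p[X/U]\otimes R'=\bigoplus_{\omega\in\Omega}C_\omega. \]
Here $P$ acts through $X$ on the first tensor factor and through $Y$ on the second. The summands are $A_\omega=\omega\otimes R$ and $C_\omega=\bigoplus_{x\in\omega}x\otimes R'$. Put
\[ A=A^\circ\oplus A^\circ,\qquad C=C^\circ\oplus C^\circ, \]
and note that $\dim A<\dim C$.

Let $\Lambda_\omega\leqslant\Hom(C,A)$ consist of the maps $\vartheta\oplus\vartheta$, where $\vartheta\colon C^\circ\to A^\circ$ is linear, maps $C_\omega$ into $A_\omega$ and kills the other summands. Set
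\[ \Lambda=\bigoplus_{\omega\in\Omega}\Lambda_\omega,\qquad B=\{\beta\in\Hom(A,C):\ \operatorname{tr}(\lambda\circ\beta)=0\text{ for all }\lambda\in\Lambda\}. \]
Both spaces are $P$-invariant. Let $V$ be the set $A\times B\times C$ with the product
\[ (\alpha,\beta,\gamma)(\alpha',\beta',\gamma')=(\alpha+\alpha',\ \beta+\beta',\ \gamma+\gamma'+\beta(\alpha')). \]
This is a group of exponent $p$, and we view $A$, $B$ and $C$ as subgroups of it. The subgroup $C$ is central, and the commutator of the two elements above is $\beta(\alpha')-\beta'(\alpha)\in C$. The group $P$ acts componentwise on $V$ by automorphisms.

\begin{lemma}\label{lem:V} The following statements hold.
\begin{enumerate}
\item\label{V:trans} For every non-zero $\alpha\in A$, the map $B\to C$, $\beta\mapsto\beta(\alpha)$, is surjective.
\item\label{V:kernel} The kernel of the action of $P$ on $V$ is $U$.
\item\label{V:fixed} Let $g=(x,y)\in P$. If $s(g)\neq0$, then $\Cen_V(g^n)=1$. If $s(g)=0$ and $y^n\ne1$, then $\Cen_V(g)\leqslant A$.
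\item\label{V:aut} There is an action of $\Aut(V)$ on $\Omega$ which induces the given action of $P$ and in which inner automorphisms act trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\sum_\omega\vartheta_\omega\oplus\vartheta_\omega$ of $\Lambda$ has rank $2\sum_\omega\operatorname{rk}\vartheta_\omega$. In particular, $\Lambda$ contains no map of rank one.

\eqref{V:trans} Otherwise some non-zero linear form $f$ on $C$ kills $\beta(\alpha)$ for all $\beta\in B$. The rank one map $\gamma\mapsto f(\gamma)\alpha$ is then orthogonal to $B$ under the trace pairing. Hence it lies in $\Lambda$, a contradiction.

\eqref{V:kernel} Clearly $U$ acts trivially. If $(x,y)$ acts trivially, then it stabilizes the subspace $1\otimes R'$ of $C^\circ$, so $x\in U$. Then $y$ is trivial on $R$ and $R'$, that is, $y=1$.

\eqref{V:fixed} By Lemma~\ref{lem:X}, $g^n$ acts on $V$ as $(1,y^n)$. For this element, $A$, $C$ and $\Hom(A,C)$ are direct sums of copies of $R$, $R'$ and $\Hom(R,R')$ respectively. Now apply parts \eqref{Y:fpf} and \eqref{Y:kernel} of Lemma~\ref{lem:Y}.

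\eqref{V:aut} Let $v=(\alpha,\beta,\gamma)$. If $\alpha\ne0$, then $[v,V]=C$ by \eqref{V:trans}. If $\alpha=0$, then $|[v,V]|\leqslant|A|<|C|$. Thus $C=V'$ and $BC$ are characteristic in $V$. An automorphism of $V$ therefore induces linear automorphisms $\iota_A$, $\iota_B$ and $\iota_C$ of $A\simeq V/BC$, $B\simeq BC/C$ and $C$. As it preserves commutators, $\iota_B(\beta)=\iota_C\circ\beta\circ\iota_A^{-1}$ for all $\beta\in B$. Consequently $\lambda\mapsto\iota_A\circ\lambda\circ\iota_C^{-1}$ preserves $\Lambda$. This is a rank preserving linear action of $\Aut(V)$ on $\Lambda$, in which inner automorphisms act trivially.

It remains to see that this action permutes the spaces $\Lambda_\omega$. Form a graph on the rank two elements of $\Lambda$, joining two of them if their difference has rank two. Each vertex lies in a single $\Lambda_\omega$, and there are no edges between different $\Lambda_\omega$. The vertices in $\Lambda_\omega$ correspond to the rank one tensors in $C_\omega^*\otimes A_\omega$, and any two such tensors $f\otimes\alpha$ and $f'\otimes\alpha'$ are connected through $f\otimes\alpha'$. So the $\Lambda_\omega$ are exactly the spans of the connected components, and the claim follows.
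\end{proof}

\subsection*{The groups $G$ and $H$}
Let $G=V\rtimes P$, and regard $s$ and $\delta$ as functions on $G$ through the projection $G\to X$. Let $H$ be the set $G$ with the multiplication
\[ g*h=gh\,\delta(h)^{s(g)}. \]
The functions $s$ and $\delta$ are constant on the cosets of the normal subgroup $VN$. Both $(g*h)*k$ and $g*(h*k)$ equal $ghk\,\delta(hk)^{s(g)}\delta(k)^{s(h)}$, the element $1$ is neutral, and $h\mapsto g*h$ is bijective for each $g$. Hence $H$ is a group.

The two multiplications agree modulo $\langle w\rangle$, and they agree whenever one factor lies in $V$. In particular, $G$ and $H$ are solvable, $V$ is a normal Sylow $p$-subgroup of both, and every element induces the same automorphism of $V$ in $G$ as in $H$.

\section{Rationality and non-isomorphism}\label{sect:properties}

\begin{proposition}\label{prop:field}
We have $\QQ(G)\subseteq K$, so $G$ is \cut. If $p=7$, then $\Z(G)=1$.
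\end{proposition}

\begin{proof}
For the first assertion we must show that $h\sim h^j$ for all $h\in G$ and all $j\equiv1\pmod n$ coprime to $|G|$. After conjugation we may assume that the $p'$-part of $h$ lies in the Hall subgroup $P$. So $h=vg$ with $g=(x,y)\in P$ and $v\in\Cen_V(g)$.

We first show that $vg\sim vg^j$. Lemmas~\ref{lem:X} and \ref{lem:Y}\eqref{Y:conj} provide $u\in U$ and $y'\in Y$ with $s(y')=0$ such that $(u,y')\in P$ conjugates $g$ to $g^j$. We can arrange that $(u,y')$ fixes $v$. If $y^n=1$, take $y'=1$. If $s(g)\neq0$, then $v=1$ by Lemma~\ref{lem:V}\eqref{V:fixed}. In the remaining case $v\in A$ by the same lemma, and we choose $y'$ acting trivially on $R$.

It now suffices to show that $v$ is conjugate to $v^j$ under $\Cen_G(g)$. Write $v=(\alpha,\beta,\gamma)$, so that
\[ v^j=\bigl(j\alpha,\ j\beta,\ j\gamma+\tbinom j2\beta(\alpha)\bigr). \]
A pair of scalars $(c,c')\in Y$ gives a central element of $P$, which maps $v$ to $(c\alpha,\,c'c^{-1}\beta,\,c'\gamma)$. If $\alpha=0$, the pair $(1,j)$ maps $v$ to $v^j$. If $\alpha\neq0$, the pair $(j,j^2)$ maps $v$ to an element $v_1\in v^j\,\Cen_C(g)$. The map $B\to C$, $\beta'\mapsto\beta'(j\alpha)$, commutes with $g$, and it is surjective by Lemma~\ref{lem:V}\eqref{V:trans}. As $g$ is a $p'$-element, this map sends $\Cen_B(g)$ onto $\Cen_C(g)$. So $v_1$ is conjugate to $v^j$ under $\Cen_B(g)$, as required.

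Finally let $p=7$. A central element of $G$ centralizes $V$. Its component in $P$ is then a $p'$-element inducing an inner automorphism of $V$, so it lies in $U$. Hence $\Z(G)\leqslant\Cen_V(P)\times\Cen_U(P)$. The pair of scalars $(2,4)$ fixes no non-trivial element of $V$. Also $\Cen_U(P)=1$ by \eqref{eq:cent}, because $e_0$ inverts $w$ and $w'$.
\end{proof}

\begin{proposition}\label{prop:noniso}
The groups $G$ and $H$ are not isomorphic.
\end{proposition}

\begin{proof}
Both groups act on $V$ by conjugation, and hence transitively on $\Omega$ by Lemma~\ref{lem:V}\eqref{V:aut}. In both, the elements inducing inner automorphisms of $V$ form the subgroup $F=VU$. In both, the stabilizer of $\omega_0$ is the set
\[ L=FS,\qquad\text{where } S=\{(e,y)\in P:e\in E\}. \]
In $G$, the subgroup $S$ is a complement to $F$ in $L$.

Suppose that $\iota\colon G\to H$ is an isomorphism. Then $\iota(V)=V$ and $\iota(F)=F$. The automorphism $\iota|_V$ permutes $\Omega$, so $\iota(L)$ is the stabilizer in $H$ of a point of $\Omega$. After composing with an inner automorphism of $H$, we may assume that $\iota(L)=L$. Then $\iota(S)$ is a complement to $F$ in $(L,*)$.

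Choose $y_0\in Y$ with $s(y_0)=1$. The elements $(e_1,y_0)$, $e_2$ and $e_3$ of $S$ commute, and the two multiplications agree on $L/F$. So the representatives in $\iota(S)$ of the three corresponding cosets of $F$ commute with respect to $*$. Projecting to $X$, we obtain elements $g_i=e_iu_i$ with $u_i\in U$ such that
\[ g_ig_k\,\delta(g_k)^{s(g_i)}=g_kg_i\,\delta(g_i)^{s(g_k)}\qquad(1\leqslant i,k\leqslant3). \]
In particular,
\[ g_1g_3=g_3g_1\qquad\text{and}\qquad g_1g_2w=g_2g_1. \]
By \eqref{eq:cent}, the first equation gives $u_1\in\Cen_U(e_3)=\langle w,w'\rangle$. Again by \eqref{eq:cent}, $g_1$ then commutes with $g_2$. This contradicts the second equation.
\end{proof}

\section{The integral group rings}\label{sect:rings}

We construct an isomorphism $\QQ H\to\QQ G$ that is integral away from $\ell$, and conjugate it to one that is integral away from $p$. We then apply Lemma~\ref{lem:patch}.

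For a unit $x$ with $x^\ell=1$ put $\widehat x=\frac1\ell(1+x+\dots+x^{\ell-1})$. For two commuting units $x,y$ of this kind put
\[ \eta_k(x,y)=(1-\widehat x)\,\widehat{yx^{-k}}\qquad(k\in\FF_\ell). \]
These are orthogonal idempotents with sum $1-\widehat x$, and $y\,\eta_k(x,y)=x^k\eta_k(x,y)$. Define
\[ \mu=\widehat w+\sum_{k\in\FF_\ell}\eta_k(w,w')\,t\,(t')^{-k}\ \in\ \ZZ[1/\ell]U. \]

\begin{lemma}\label{lem:phi}
We have $\mu^\ell=1$ and $\mu^g=\mu\,\delta(g)$ for all $g\in G$. The map $\varphi(g)=g\mu^{s(g)}$ extends to a ring isomorphism $\ZZ[1/\ell]H\to\ZZ[1/\ell]G$.
\end{lemma}

\begin{proof}
The first equation is clear. The group $G$ acts on $U$ through $E$, and $\delta$ is a cocycle. So it suffices to check the second equation for $e_0,\dots,e_3$. All of them fix $\widehat w$ and the idempotents $\eta_k(w,w')$. The elements $e_0$ and $e_1$ fix $t(t')^{-k}$, the element $e_2$ multiplies it by $w$, and $e_3$ multiplies it by $w'w^{-k}$. Since $w\widehat w=\widehat w$ and $w'w^{-k}\eta_k(w,w')=\eta_k(w,w')$, the equation follows. Consequently
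\[ \varphi(g)\varphi(h)=gh\,\delta(h)^{s(g)}\mu^{s(g)+s(h)}=\varphi(g*h). \]
On the span of each coset of $U$, the map $\varphi$ is right multiplication by a unit of $\ZZ[1/\ell]U$. So it is bijective.
\end{proof}

Let $\varepsilon=|V|^{-1}\sum_{v\in V}v$. This is a central idempotent of $\ZZ[1/p]G$, and $\QQ G\varepsilon\simeq\QQ P$.

\begin{lemma}\label{lem:idem}
There are orthogonal central idempotents $f_j$ $(j\in\FF_\ell)$ of $\ZZ[1/p]V$ with sum $1-\varepsilon$ such that $f_j^g=f_{j-s(g)}$ for all $g\in G$.
\end{lemma}

\begin{proof}
The primitive central idempotents of $\QQ V$ lie in $\ZZ[1/p]V$ and correspond to the Galois orbits on $\Irr(V)$. Suppose that $g\in P$ fixes the idempotent belonging to a non-trivial character $\chi$. Then $\chi^g$ is a Galois conjugate of $\chi$. As $V$ has exponent $p$ and $p-1$ divides $n$, the element $g^n$ fixes $\chi$. By the Glauberman correspondence \cite[Theorem~(13.1)]{Isa06}, $g^n$ fixes exactly $|\Irr(\Cen_V(g^n))|$ irreducible characters of $V$. So $\Cen_V(g^n)\ne1$, and $s(g)=0$ by Lemma~\ref{lem:V}\eqref{V:fixed}.

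Choose a representative $f$ of each $P$-orbit of primitive central idempotents different from $\varepsilon$, and give $f^g$ the label $-s(g)$. This is well defined by the above. Let $f_j$ be the sum of the idempotents with label $j$.
\end{proof}

By Lemma~\ref{lem:phi}, the element $\kappa=z\mu^{-1}$ of the commutative algebra $\QQ N$ is central in $\QQ P$, and $\kappa^\ell=1$. Put
\begin{align*}
\xi_0&=\sum_{k\in\FF_\ell}\eta_k(w,\kappa)\,(z')^{-k}\ +\ \widehat w\sum_{k\in\FF_\ell}\eta_k(z,z')\,m^{-1}a^k\ +\ \widehat w\,\widehat z\ \in\ \QQ N,\\
\xi&=\xi_0\,\varepsilon+\sum_{j\in\FF_\ell}\mu^jf_j\ \in\ \QQ G.
\end{align*}
The idempotents occurring in $\xi_0$ are orthogonal with sum $1$. Also $\mu$ commutes with each $f_j$, because $U$ centralizes $V$. Hence $\xi^\ell=1$.

\begin{lemma}\label{lem:psi}
For $g\in P$ we have $\xi_0^g=\xi_0\kappa^{-s(g)}$. For $g\in G$ we have
\begin{equation}\label{eq:psi}
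\xi^{-1}\varphi(g)\,\xi=g\Bigl(z^{s(g)}\varepsilon+\sum_{j\in\FF_\ell}\delta(g)^{-j-s(g)}f_j\Bigr).
\end{equation}
The elements \eqref{eq:psi} form a basis of $\ZZ[1/p]G$.
\end{lemma}

\begin{proof}
As $P$ acts on $N$ through $E$, we check the first formula on $e_0,\dots,e_3$. The element $e_0$ interchanges the terms with indices $k$ and $-k$ in each of the two sums, so it fixes $\xi_0$. The elements $e_1,e_2,e_3$ fix all the idempotents $\eta_k(w,\kappa)$, $\widehat w\eta_k(z,z')$ and $\widehat w\widehat z$. Since $e_3$ fixes $z'$, $m$ and $a$, it fixes $\xi_0$. The element $e_2$ fixes $z'$ and multiplies $m^{-1}a^k$ by $(z')^{-1}z^k$, which is absorbed by $\eta_k(z,z')$. So $e_2$ fixes $\xi_0$ too. Finally, $e_1$ multiplies $(z')^{-k}$ by $w^{-k}$ and $m^{-1}a^k$ by $z^{-1}$. We have
\[ \kappa\,\eta_k(w,\kappa)=w^k\eta_k(w,\kappa),\qquad \kappa\,\widehat w=z\,\widehat w,\qquad\kappa\,\widehat w\widehat z=\widehat w\widehat z. \]
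Therefore $e_1$ multiplies $\xi_0$ by $\kappa^{-1}$.

For $g\in P$ it follows that $\xi_0^{-1}g\mu^{s(g)}\xi_0=g(\kappa\mu)^{s(g)}=gz^{s(g)}$. This proves \eqref{eq:psi} in $\QQ G\varepsilon$. In $\QQ G(1-\varepsilon)$, write $\xi_1=\sum_j\mu^jf_j$. Lemmas~\ref{lem:phi} and \ref{lem:idem} give
\[ \xi_1^g=\sum_j\mu^j\delta(g)^jf_{j-s(g)}=\xi_1\,\mu^{s(g)}\sum_j\delta(g)^{j+s(g)}f_j. \]
Hence $\xi_1^{-1}g\mu^{s(g)}\xi_1=g(\xi_1^g)^{-1}\mu^{s(g)}\xi_1=g\sum_j\delta(g)^{-j-s(g)}f_j$, which completes the proof of \eqref{eq:psi}.

The expression in parentheses in \eqref{eq:psi} is a unit of the group ring of $VN$ over $\ZZ[1/p]$, and it depends only on the coset $gVN$. This gives the last assertion.
\end{proof}

So $\ZZ G$ and $\ZZ H$ are isomorphic at every prime, through isomorphisms that differ by conjugation with $\xi$. The next lemma shows that there is no global obstruction.

\begin{lemma}\label{lem:norm}
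The unit $\xi$ has reduced norm one in every simple component of $\QQ G$, and it equals $1$ in every component that is a totally definite quaternion algebra.
\end{lemma}

\begin{proof}
Let $\rho$ be an irreducible complex representation of $G$ with $\rho(\xi)\neq1$. We claim that there is an $\ell$-subgroup $T\leqslant P$ such that $\rho(T)$ commutes with $\rho(\xi)$ and $\rho|_T$ has no linear constituent.

Assume first that $\rho(\varepsilon)=0$. The idempotent $\widehat w$ is central in $\QQ G$. If $\rho(\widehat w)=1$, then $\rho(\mu)=1$ and so $\rho(\xi)=1$. Therefore $\rho(\widehat w)=0$. Take $T=\langle t',e_3\rangle$. It centralizes $\mu$ and all $f_j$, and $w\in T'$.

Now assume that $\rho(\varepsilon)=1$. Then $\rho$ is a representation of $P$ and $\rho(\xi)=\rho(\xi_0)$. The idempotent $\widehat w\widehat z$ is central in $\QQ P$ and $\xi_0\widehat w\widehat z=\widehat w\widehat z$. Therefore $\rho(\widehat w\widehat z)=0$. Take $T=N\langle e_2\rangle$. It centralizes $\xi_0$ by Lemma~\ref{lem:psi}, and $\langle z,w\rangle\leqslant T'$. This proves the claim.

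Each eigenspace of $\rho(\xi)$ is thus a sum of non-linear irreducible representations of an $\ell$-group, so its dimension is divisible by $\ell$. As $\xi^\ell=1$, we obtain $\det\rho(\xi)=1$. This is the assertion on reduced norms.

It remains to see that the simple component belonging to $\rho$ is not a totally definite quaternion algebra. If $\ell=3$, this holds because the degree of $\rho$ is divisible by $3$. Let $\ell=2$. In both cases $T/(T\cap N)$ is cyclic and $\rho(T)$ is non-abelian. So some involution of $N$ has non-central image, and the component is not a division algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The order $\Gamma=\varphi(\ZZ H)$ in $\QQ G$ is isomorphic to $\ZZ H$. By Lemma~\ref{lem:phi} we have $\ZZ_q\Gamma=\ZZ_qG$ for $q\neq\ell$. By Lemma~\ref{lem:psi} we have $\xi^{-1}(\ZZ_\ell\Gamma)\xi=\ZZ_\ell G$, since $\ell\neq p$. Lemmas~\ref{lem:norm} and \ref{lem:patch} now give $\ZZ H\simeq\ZZ G$, while $G\not\simeq H$ by Proposition~\ref{prop:noniso}.

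Both groups are solvable, and the prime divisors of their order are those of $np$. Propositions~\ref{prop:field} and \ref{prop:cut} show that $\QQ(H)=\QQ(G)\subseteq K$ and that both groups are \cut. For $p=7$ they also give $\Z(\U(\ZZ G))=\pm\Z(G)=\{\pm1\}$.
\end{proof}

\section{Prime spectra and the number of counterexamples}\label{sect:existence}

We use two consequences of the Krull--Remak--Schmidt theorem for finite groups: direct factors can be cancelled, and $G^k\simeq H^k$ with $k\geqslant1$ implies $G\simeq H$.

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
By \cite[Theorem~1.2]{Bac18} we have $\pi\subseteq\{2,3,5,7\}$. In a \cut\ group, every generator of a cyclic subgroup $\langle x\rangle$ is conjugate to $x$ or $x^{-1}$ \cite{RS90}. So $5\in\pi$ implies $2\in\pi$, and $7\in\pi$ implies $3\in\pi$. This leaves the sets
\[ \{2\},\quad \{3\},\quad \{3,7\},\quad \{2,3\},\quad \{2,5\},\quad \{2,3,7\},\quad \{2,3,5\},\quad \{2,3,5,7\}, \]
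as in \cite[Lemma~2.9]{BKMdR23}.

(1) Groups of prime power order are determined by their integral group rings \cite{RS87}. A \cut\ group of odd order is a $3$-group, a Frobenius group or a $2$-Frobenius group \cite[Theorem~3]{CD10}. Groups of the last two kinds are determined by their integral group rings by \cite{Kim91}, see \cite[Section~3]{MdR19}.

(2) For $\{2,3\}$, $\{2,5\}$ and $\{2,3,7\}$, take $G$ and $H$ from Theorem~\ref{thm:main}. The groups $G^i\times H^{r-1-i}$ with $0\leqslant i\leqslant r-1$ are pairwise non-isomorphic and have isomorphic integral group rings. Their character values lie in $K$, so they are \cut. For the two remaining sets, multiply these groups by the rational Frobenius group $(C_5\times C_5)\rtimes Q_8$.
\end{proof}

It was shown in \cite[Section~7]{BCJM21} that \cut\ $2$-groups are as numerous as all $2$-groups on a logarithmic scale. The counterexamples are abundant in the same sense.

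\begin{proposition}
Let $f(x)$ be the number of groups of order at most $x$, and let $d(x)$ be the number of those which are \cut\ and are not determined by their integral group ring. Then
\[ \lim_{x\to\infty}\frac{\ln d(x)}{\ln f(x)}=1. \]
\end{proposition}

\begin{proof}
Take $G$ and $H$ from the first case of Theorem~\ref{thm:main}, and put $k=\lfloor\log_2(x/|G|)\rfloor$. Higman's construction gives at least $2^{\frac2{27}k^2(k-6)}$ groups $W$ of order $2^k$ and exponent dividing $4$ \cite[Theorem~4.5]{BNV07}. The groups $G\times W$ are pairwise non-isomorphic and \cut. Each has the same integral group ring as $H\times W\not\simeq G\times W$. Hence $\log_2d(x)\geqslant(\frac2{27}+o(1))(\log_2x)^3$. On the other hand, L.~Pyber's theorem \cite{Pyb93} gives $\log_2f(x)\leqslant(\frac2{27}+o(1))(\log_2x)^3$.
\end{proof}

\begin{remark}
For $\pi=\{2,5\}$ the field $K$ in Theorem~\ref{thm:main} cannot be replaced by $\QQ$. A solvable rational group has a normal elementary abelian Sylow $5$-subgroup \cite{Heg05}. So a rational $\{2,5\}$-group is abelian-by-nilpotent, and hence determined by its integral group ring. We do not know whether rationality suffices in general.
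\end{remark}

\begin{question}
Is every rational group, or at least every solvable rational group, determined by its integral group ring?
\end{question}

\end{document}
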